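# The geometric Hopf invariant and disjoint supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Double Point Theorem of Crabb and Ranicki, in its unstable, natural, $\mathbb Z_2$-equivariant form. The geometric Hopf invariant of an Umkehr map is equal, as a map, to the union of a double point term and a diagonal term with disjoint supports. One deformation of the diagonal term inside its support turns the union into a sum. For an immersion, another such deformation removes the diagonal term.

## Introduction

A map $F:V^\infty\wedge Y\to V^\infty\wedge X$ which is not a suspension need not commute with diagonals. The *geometric Hopf invariant* $h_V(F)$ of Crabb [2] and Crabb and James [3] records the discrepancy
$$(F\wedge F)\Delta_Y-\Delta_XF$$
as a $\mathbb Z_2$-equivariant map.

Hopf [6] defined his invariant as a linking number. Its generalizations were related to intersections by Boardman and Steer [1], Vogel [9], and Koschorke and Sanderson [8], among others. For $h_V(F)$ the relation is the Double Point Theorem of Crabb and Ranicki [5, Theorem 6.19]. Let $F$ be the Umkehr map of an open embedding $V\times X\hookrightarrow V\times Y$ over a map $f:X\to Y$. The theorem expresses $h_V(F)$, up to natural equivariant homotopy, as the sum of two terms. One factors through the double point set
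$$D_2(f)=\{(x_1,x_2)\in X\times X\mid x_1\ne x_2,\ f(x_1)=f(x_2)\},$$
and the other through the diagonal of $X\times X$.

The proof in [5] first recognizes $(F\wedge F)\Delta$ as an Umkehr map. It then splits the difference in two by an additivity homotopy, and simplifies one part by a cancellation homotopy. The case of an immersion requires two further isotopies. The earlier paper [4] proves a stable version, for self-transverse immersions without triple points, by fibrewise localization and a sum formula. Klein [7] has recently simplified the theory of the stable Hopf invariant and identified it with the Segal–Snaith invariant, which links it to [8, 9]. That route uses configuration space models and stable splittings, and concerns only the stable class.

We keep the first step of [5], and the maps $F_1,F_2,F_3$ introduced there. The simplification comes from noticing that both terms are already present in $h_V(F)$, on disjoint open sets, before any homotopy is applied. The diagonal term can therefore be deformed freely inside its own support. The single formula (3) below replaces the additivity and cancellation homotopies. It also closes a gap, since the cancellation principle of [5] fails for general maps (Example 2.4). For immersions the single formula (4) replaces both homotopies and both isotopies.

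Section 1 contains the definitions and a continuity lemma. Section 2 proves the theorem, using nothing else. Sections 3 and 4 recover its applications to positive embeddings and to immersions, with triple points allowed.

## 1. The difference construction

We begin with the notation of [5].

The spaces $X,Y$ are locally compact Hausdorff. The one-point compactification $X^\infty$ is based at $\infty$, and $(X\times Y)^\infty=X^\infty\wedge Y^\infty$. The *Umkehr map* of an open embedding is the map of compactifications given by the inverse on the image and by $\infty$ elsewhere.

Let $V$ be a finite-dimensional inner product space. Write $LV$ for $V$ with the involution $-1$, write $S(LV)$ for its unit sphere, and put $W=LV\oplus V$. We identify $\Sigma S(LV)^+$ with $(LV\setminus\{0\})^\infty$ by
$$(t,u)\mapsto[t,u]=\frac{tu}{1-t}\qquad(t\in I=[0,1],\ u\in S(LV)).$$
Most of our maps have the source
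$$\Sigma S(LV)^+\wedge V^\infty\wedge Y^\infty,$$
with coordinates $(t,u,v,y)$. When $u,v,y$ are fixed we display only $t$.

**Definition 1.1.** (i) The *sum* of pointed maps $j,k$ with this source and a common target is
$$(j+k)(t)=\begin{cases}k(2t)&t\le 1/2,\\ j(2t-1)&t\ge 1/2.\end{cases}$$
Linear reparametrization gives homotopies $k+*\simeq k\simeq *+k$.

(ii) The *relative difference* of pointed maps $p,q$ on $W^\infty\wedge Y^\infty$ which agree on $\{0\}\times V\times Y$ is
$$\delta(p,q)(t,u,v,y)=\begin{cases}q([1-2t,u],v,y)&t\le1/2,\\ p([2t-1,u],v,y)&t\ge1/2.\end{cases}$$

(iii) The *geometric Hopf invariant* of $F:V^\infty\wedge Y^\infty\to V^\infty\wedge X^\infty$ is
$$h_V(F)=\delta(p,q):\Sigma S(LV)^+\wedge V^\infty\wedge Y^\infty\to W^\infty\wedge X^\infty\wedge X^\infty,$$
where
$$\begin{aligned}
p(z,v,y)&=(\alpha,\beta,x_1,x_2)&&\text{if }F(v+z,y)=(\beta+\alpha,x_1),\ F(v-z,y)=(\beta-\alpha,x_2),\\
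q(z,v,y)&=(z,\beta,x,x)&&\text{if }F(v,y)=(\beta,x).
\end{aligned}$$
The value is $\infty$ whenever a value of $F$ involved is $\infty$. The group $\mathbb Z_2$ changes the signs of $u,z,\alpha$ and exchanges $x_1,x_2$. □

**Definition 1.2.** (i) The *support* of a map to a pointed space is the set of points not sent to the base point.

(ii) If $j:Z\to P$ and $k:Z\to Q$ have disjoint supports, then $(j,k):Z\to P\times Q$ has image in $P\vee Q$. The resulting map $j\vee k:Z\to P\vee Q$ is their *union*.

(iii) A homotopy $k_s$ is *confined* if the support of every $k_s$ lies in that of $k_0$. □

A confined homotopy $k_s$ of $k$ gives a homotopy $j\vee k_s$ of any union $j\vee k$. We shall construct confined homotopies by altering the $LV$-coordinate.

**Lemma 1.3.** *Let $k:Z\to(W\times X)^\infty$ be continuous, and write $k=(\alpha,\beta,x)$ on its support $O$. Let $\alpha':O\to LV^\infty$ be continuous, with $\|\alpha'\|\ge\|\alpha\|-1$. Then the map $k'$ given by $(\alpha',\beta,x)$ on $O$ and by $\infty$ elsewhere is continuous.*

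*Proof.* It is continuous on the open set $O$. By the inequality, for each compact $C\subset W\times X$ there is a compact $C'\subset W\times X$ with $k'^{-1}(C)\subseteq k^{-1}(C')$. The complement of $k^{-1}(C')$ is then a neighbourhood of $Z\setminus O$ whose image under $k'$ misses $C$. □

## 2. The double point theorem

In this section
$$e=(g,f):V\times X\hookrightarrow V\times Y;\quad(v,x)\mapsto(g_x(v),f(x))$$
is an open embedding, with Umkehr map $F$. No differentiability is assumed. As in [5, §6.2], the diagonal is taken to be open in $X\times_YX$, so that $X\times_YX=D_2(f)\sqcup X$. Write $i$ and $\Delta_X$ for the inclusions of the two summands. The *assembly map* is the closed inclusion $A:X\times_YX\to X\times X$.

**Terminology 2.1.** Define an equivariant map
$$W\times(X\times_YX)\to W\times Y;\quad(\alpha,\beta,x_1,x_2)\mapsto(z,v,y)$$
by the equations
$$e(\beta+\alpha,x_1)=(v+z,y),\qquad e(\beta-\alpha,x_2)=(v-z,y).\tag{1}$$
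It is an open embedding: its image is the open set where both $(v\pm z,y)$ lie in the image of $e$, and its inverse is computed by applying $e^{-1}$ to these two points.

On the summand $D_2(f)$ we have $z\neq0$, since $e$ is injective. The restrictions to the two summands are thus open embeddings
$$e_1:W\times D_2(f)\hookrightarrow(LV\setminus\{0\})\times V\times Y,\qquad e_3:W\times X\hookrightarrow W\times Y.$$
Put $e_2=1_{LV}\times e$, and let $F_1,F_2,F_3$ be the Umkehr maps of $e_1,e_2,e_3$. Let $F_1'$ be the Umkehr map of $e_1$ regarded as an embedding in $W\times Y$.

The maps $F_2,F_3$ agree where $z=0$. The *diagonal term* is
$$K=\delta(F_3,F_2):\Sigma S(LV)^+\wedge V^\infty\wedge Y^\infty\to(W\times X)^\infty.\qquad\square$$

Explicitly, $K(t,u,v,y)=(\alpha,\beta,x)$ if and only if $f(x)=y$ and
$$\begin{cases}\alpha=[1-2t,u],\quad g_x(\beta)=v&(0<t\le1/2),\\ g_x(\beta\pm\alpha)=v\pm[2t-1,u]&(1/2\le t<1).\end{cases}\tag{2}$$
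In particular, on the support of $K$ we have $\alpha=0$ exactly when $t=1/2$.

**Theorem 2.2 (Double Point Theorem).** (i) *The maps $F_1+*$ and $K$ have disjoint supports, and there is an equality of maps*
$$h_V(F)=(1\wedge A)\big((F_1+*)\vee K\big).$$

(ii) *There is a natural $\mathbb Z_2$-equivariant homotopy from $(F_1+*)\vee K$ to the sum*
$$h_V(F)_Y=(1\wedge i)F_1+(1\wedge\Delta_X)\,\delta(F_3,F_2).$$
*Hence $h_V(F)\simeq(1\wedge A)h_V(F)_Y$, naturally and equivariantly.*

*Proof.* (i) The equations defining $p$ in 1.1(iii) are the equations (1). Separating the cases $x_1\ne x_2$ and $x_1=x_2$ gives
$$p=(1\wedge A)(F_1'\vee F_3),\qquad\text{while}\qquad q=(1\wedge A)(*\vee F_2).$$
Substitute these in 1.1(ii). The two components are $\delta(F_1',*)=F_1+*$ and $\delta(F_3,F_2)=K$.

(ii) The map $F_1+*$ is supported in $t>1/2$. We move $K$ into $t<1/2$ by a confined homotopy.

Start with the usual reparametrization of loops,
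$$R(s,t)=K\big(\min\{(1+s)t,1\}\big)\qquad(s\in I),$$
and write $R=(\alpha,\beta,x)$ on its support $O$. Define $d:O\to[0,\infty]$ as follows. If $K(t)$ lies in the same sheet $W\times\{x\}$ as $R(s,t)$, let $d$ be the distance between them in $W$. Otherwise let $d=\infty$. Put
$$K_s(t)=\big((1+d)\,\alpha,\ \beta,\ x\big)\ \text{ on }O,\qquad K_s(t)=\infty\ \text{ elsewhere.}\tag{3}$$

Two observations show that this is well defined and continuous.

*The function $d$ is continuous.* Where $K(t)$ and $R(s,t)$ are both finite, their $X$-coordinates form a point of $X\times_YX$. The diagonal is open, so $\{d<\infty\}$ is open, and $d$ is continuous on it. It remains to see that $\{d\le C\}$ is closed in $O$ for finite $C$. Given a net in this set converging in $O$, pass to a subnet along which the bounded vectors $K(t)-R(s,t)\in W$ converge. At the limit, $K(t)$ is then in the same sheet as $R(s,t)$, at distance at most $C$.

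*If $\alpha=0$ then $d<\infty$.* Indeed, in this case $(1+s)t=1/2$, so $0<t\le1/2$. The first line of (2) gives $K(t)=([1-2t,u],\beta,x)$.

Thus $(1+d)\alpha:O\to LV^\infty$ is continuous, and Lemma 1.3, applied to $R$, shows that $K_s$ is a homotopy. It is equivariant because $d$ is invariant. It starts at $K$ because $d=0$ when $s=0$. It is confined because $d=\infty$ wherever $K(t)=\infty$.

Finally $K_1(t)=\infty$ for $t\ge1/2$, so $K_1=*+K'$ with $K'(t)=K_1(t/2)$, and $K'\simeq K_1\simeq K$. Omitting the inclusions of the wedge summands, we obtain
$$(F_1+*)\vee K\ \simeq\ (F_1+*)\vee(*+K')\ =\ F_1+K'\ \simeq\ F_1+K.$$

No choices have been made. At every stage, the part of the map with values in $W\times\{(x_1,x_2)\}$ lies over the point $f(x_1)\in Y$, and is determined by $g_{x_1}$ and $g_{x_2}$ alone. So the homotopy is natural: it is fibrewise over $Y$, and commutes with base change in $Y$ and with isomorphisms of embeddings. □

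**Remark 2.3.** (i) By naturality, if a group $\pi$ acts on $X$ and $Y$ compatibly with $e$, the homotopy is $\pi\times\mathbb Z_2$-equivariant. This gives the version in [5, §7.2].

(ii) In [5] the two terms are joined by $\vee$ in the statement of the theorem and by $+$ in its proof. Theorem 2.2 covers both readings.

(iii) The diagonal term is printed there as $\delta(F_2,F_3)$, because that proof takes $p,q$ in the opposite order to [5, Definition 5.30]. We follow the definition. □

The next example shows that a union need not be homotopic to a sum, so that some property of $K$ must enter the proof of 2.2(ii).

**Example 2.4.** Let $a,b$ be the standard loops in $S^1\vee S^1$. Let $j:\mathbb R^\infty\to S^1$ traverse $b^{-1}$ on $[1,2]$ and $b$ on $[3,4]$. Let $k:\mathbb R^\infty\to S^1$ traverse $a$ on $[2,3]$. Both maps take the base point elsewhere.

The cancellation principle of [5, Propositions 1.9 and 2.20(v)] would make the relative difference of $j\vee k$ and $k$ homotopic to the map induced by $j$, which is null-homotopic. But on the positive ray that difference is the commutator $a^{-1}b^{-1}ab$ or its inverse. The discrepancy disappears on suspension. □

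## 3. Positive embeddings

We next remove the diagonal term for a positive embedding, recovering [5, Theorem 6.25]. Only the equality 2.2(i) is needed.

**Definition 3.1.** The embedding $e$ is *positive* if every $g_x$ is differentiable, and every derivative $dg_x(v)$ is invertible with no negative real eigenvalue. The derivative is understood to be continuous in $(v,x)$. □

**Theorem 3.2.** *If $e$ is positive, then $K$ has a natural, equivariant, confined null-homotopy. Consequently there is a natural $\mathbb Z_2$-equivariant homotopy*
$$h_V(F)\simeq(1\wedge Ai)F_1.$$

*Proof.* Write $K=(\alpha,\beta,x)$ on its support $O$, and put $D=dg_x(\beta)$. We push $\alpha$ to infinity along a vector field which never points opposite to it, in the manner of the Poincaré–Bohl argument of degree theory.

For $t\ge 1/2$ write $[2t-1,u]=ru$, and define $\eta:O\to LV$ by
$$\eta=\begin{cases}(1-2t)u+2tD^{-1}u&t\le1/2,\\ \alpha/r&t>1/2.\end{cases}$$
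To see that $\eta$ is continuous at $t=1/2$, note that for $t\geq 1/2$ the equations (2) give
$$ru=\Lambda\alpha,\qquad\Lambda=\tfrac12\int_{-1}^1dg_x(\beta+\tau\alpha)\,d\tau.$$
Here $\Lambda$ is continuous and equals $D$ when $t=1/2$. So $\eta=\Lambda^{-1}u$ on the side $t\ge1/2$ of a neighbourhood of any such point.

For every $c>0$ the vectors $\eta$ and $\alpha+c\eta$ are non-zero. For $t>1/2$ they are positive multiples of $\alpha\ne0$. For $0<t\le1/2$ they have the form $D^{-1}(\lambda D+\mu)u$ with $\lambda\ge0$ and $\mu>0$, which is non-zero by positivity. Hence
$$\alpha_s=\frac{\alpha+s\,\eta/\|\eta\|}{1-s}\tag{4}$$
defines a continuous equivariant map $I\times O\to LV^\infty$, with $\alpha_0=\alpha$, $\alpha_1=\infty$ and $\|\alpha_s\|\ge\|\alpha\|-1$.

By Lemma 1.3, $(\alpha_s,\beta,x)$ is a confined null-homotopy of $K$. It is natural for the same reason as before. Now 2.2(i) gives
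$$h_V(F)\simeq(1\wedge Ai)(F_1+*)\simeq(1\wedge Ai)F_1.\qquad\square$$

The *stable geometric Hopf invariant* [4, §1] is the stable equivariant map
$$h'_V(F):Y^\infty\to S(LV)^+\wedge X^\infty\wedge X^\infty$$
represented on $W^\infty\wedge Y^\infty$ by $([t,u],v,y)\mapsto(u,h_V(F)(t,u,v,y))$. The following deduction is that of [5, Proposition 6.20].

**Corollary 3.3.** *If $e$ is positive, then $h'_V(F)$ is equivariantly homotopic to the stable map $F_1':Y^\infty\to D_2(f)^\infty$ followed by*
$$D_2(f)^\infty\to S(LV)^+\wedge X^\infty\wedge X^\infty;\quad(x_1,x_2)\mapsto\Big(\frac{g_{x_1}(0)-g_{x_2}(0)}{\|g_{x_1}(0)-g_{x_2}(0)\|},x_1,x_2\Big).$$

*Proof.* Replace $h_V(F)$ by $(1\wedge Ai)F_1$. By (1), the coordinate $u$ is then the direction of $g_{x_1}(\beta+\alpha)-g_{x_2}(\beta-\alpha)$. In this coordinate alone, shrink $(\alpha,\beta)$ linearly to $0$. The direction remains defined because $g_{x_1}$ and $g_{x_2}$ have disjoint images. □

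## 4. Immersions

It remains to translate Theorem 3.2 into the language of manifolds, as in [5, Proposition 6.28].

Let $f:M^m\looparrowright N^n$ be a smooth immersion of a closed manifold in a Riemannian manifold without boundary, with normal bundle $\nu$. Let $c:M\to V$ be a smooth map such that $(c,f)$ is injective. For $v\in V$ and small $\xi\in\nu_x$ consider
$$(v,\xi)\mapsto(c(x)+v,\ \exp_{f(x)}\xi).$$
This map is injective on the compact set $\{0\}\times M$ and has invertible derivative there, so it is an open embedding on a neighbourhood of that set.

Let $X$ be the open $\epsilon$-disc bundle of $\nu$, so that $X^\infty$ is the Thom space $T(\nu)$. For small $\epsilon$ the map $f'=\exp:X\to N$ is a local diffeomorphism, and
$$e:V\times X\hookrightarrow V\times N;\quad(v,\xi)\mapsto\Big(c(x)+\frac{\epsilon v}{\sqrt{1+\|v\|^2}},\ f'(\xi)\Big)$$
is an open embedding over $f'$. Its Umkehr map $F:V^\infty\wedge N^\infty\to V^\infty\wedge T(\nu)$ is the Pontryagin–Thom map of $(c,f)$.

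**Proposition 4.1.** (i) *There is an equivariant homotopy $h_V(F)\simeq(1\wedge Ai)F_1$.*

(ii) *Suppose that any two sheets of $f$ meet transversely, so that $D_2(f)$ is a closed $(2m-n)$-manifold. Put $\zeta=(\nu\times\nu)|_{D_2(f)}$. For small $\epsilon$, the map $h_V(F)$ is equivariantly homotopic to the composite*
$$\Sigma S(LV)^+\wedge V^\infty\wedge N^\infty\to W^\infty\wedge T(\zeta)\subset W^\infty\wedge T(\nu)\wedge T(\nu).$$
*The first arrow is the Pontryagin–Thom map of the embedding*
$$D_2(f)\hookrightarrow(LV\setminus\{0\})\times V\times N;\quad(x_1,x_2)\mapsto\Big(\frac{c(x_1)-c(x_2)}2,\frac{c(x_1)+c(x_2)}2,f(x_1)\Big).$$

*Proof.* (i) The derivative of $v/\sqrt{1+\|v\|^2}$ is symmetric and positive definite. So $e$ is positive, and Theorem 3.2 applies.

(ii) We identify $D_2(f')^\infty$ with $T(\zeta)$. The space $D_2(f')$ is closed in $X\times X$, is locally diffeomorphic to $N$, and meets the zero section in $D_2(f)$. By compactness, it lies in any given neighbourhood of $D_2(f)$ once $\epsilon$ is small.

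Choose an invariant tubular neighbourhood $U$ of $D_2(f)$ in $M\times M$. Parallel transport along its radii gives an equivariant deformation retraction $\rho$ of the total space of $(\nu\times\nu)|_U$ onto that of $\zeta$, preserving the lengths of both normal vectors.

The restriction of $\rho$ to $D_2(f')$ is the identity on $D_2(f)$. Its derivative normal to $D_2(f)$ at $(x_1,x_2)$ is the projection
$$\tau_{f(x_1)}N\big/\big(df(\tau_{x_1}M)\cap df(\tau_{x_2}M)\big)\to\nu_{x_1}\oplus\nu_{x_2},$$
which is an isomorphism by transversality. So this restriction is a diffeomorphism between neighbourhoods of $D_2(f)$. Since it preserves lengths, after decreasing $\epsilon$ it carries $D_2(f')$ onto the bundle of pairs in $\zeta$ with both lengths less than $\epsilon$.

This gives $D_2(f')^\infty\cong T(\zeta)$, and makes $e_1$ a tubular neighbourhood of the stated embedding. The deformation preserves lengths throughout, so it is a proper homotopy. It therefore joins $Ai$ to the inclusion $T(\zeta)\subset T(\nu)\wedge T(\nu)$. Now apply (i). □

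With this identification, Corollary 3.3 factors the stable geometric Hopf invariant of a generic immersion through the Thom space of its double point manifold:
$$h'_V(F):N^\infty\to T(\zeta)\to S(LV)^+\wedge T(\nu)\wedge T(\nu).$$
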